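\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\proj}{\mathcal{P}}
\newcommand{\tm}{T_{max}}

\begin{document}
\title{A mixed energy functional for chemotaxis in incompressible flows\\
and a short proof of boundedness in the three-dimensional\\
flux-limited Keller-Segel-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the system
\[
 \left\{\begin{array}{lcl}
 n_t+u\cdot\na n &=& \Delta n-\na\cdot\big(nF(|\na c|^2)\na c\big),\\[1mm]
 c_t+u\cdot\na c &=& \Delta c-c+n,\\[1mm]
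 u_t &=& \Delta u+\na P+n\na\Phi, \qquad \na\cdot u=0,
 \end{array}\right. \tag{$\star$}
\]
in a smoothly bounded domain $\Om\subset\R^3$, where $|F(\xi)|\le K_F(1+\xi)^{-\alpha/2}$.
Winkler proved that for $\alpha>\frac12$ the no-flux/no-flux/Dirichlet problem for $(\star)$
has a global bounded classical solution for regular initial data of any size.
His argument rests on quantitative estimates for $u$ and $\na c$ in terms of $n$.

\smallskip\noindent
We give a proof which needs no such estimates. One integration by parts, followed by the
inequalities of Young, H\"older and Sobolev, shows that for a suitable $\delta>0$ the functional
\[
 y=\io\Big\{8n^4+n^{10/3}(\delta c)^2+(\delta c)^{12}\Big\}
\]
satisfies $y'+\frac1{40}y\le C$. The velocity cancels from this computation, so that the
resulting $L^4$ bound for $n$ holds for every incompressible flow tangent to the boundary.
Linear theory then gives the theorem. The same proof covers the critical exponent
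$\alpha=\frac12$ when the total mass is small.
\end{abstract}

\section{Introduction}

{\bf Flux limitation and buoyancy.}\quad
In flux-limited models of chemotaxis the drift of the cells grows less than linearly with the
signal gradient (\cite{BBNS}). If cells and signal are carried by a slow viscous fluid, on which
the cells act through their weight (\cite{Tuval}), one is led to the problem
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 n_t+u\cdot\na n=\Delta n-\na\cdot\big(nF(|\na c|^2)\na c\big), & x\in\Om,\ t>0,\\[1mm]
 c_t+u\cdot\na c=\Delta c-c+n, & x\in\Om,\ t>0,\\[1mm]
 u_t=\Delta u+\na P+n\na\Phi,\qquad \na\cdot u=0, & x\in\Om,\ t>0,\\[1mm]
 \frac{\partial n}{\partial\nu}=\frac{\partial c}{\partial\nu}=0,\quad u=0, & x\in\pO,\ t>0,\\[1mm]
 (n,c,u)(x,0)=(n_0,c_0,u_0)(x), & x\in\Om,
 \end{array}\right.
\end{equation}
in a bounded domain $\Om\subset\R^3$, where with some $K_F>0$ and $\alpha>0$,
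\begin{equation}\label{F}
 |F(\xi)|\le K_F(1+\xi)^{-\frac\alpha2}\qquad\mbox{for all }\xi\ge0.
\end{equation}
A parabolic-elliptic version without fluid admits blow-up for the prototype
$F(\xi)=(1+\xi)^{-\alpha/2}$ when $\alpha<\frac12$ (\cite{W_crit}).
In the opposite direction, Winkler \cite[Theorem 1.3]{W} showed that the solutions of (\ref{0})
are global and bounded whenever $\alpha>\frac12$. For the coupling to the Navier-Stokes equations,
he obtained bounded solutions in the plane (\cite{W_2D}) and global weak solutions in three
dimensions (\cite{W_NS}). The purpose of this note is to give a simpler proof of the theorem from \cite{W}.

The difficulty is to bound $n$ in $L^p(\Om)$ for some $p>3$. Testing the first equation by
$n^{p-1}$ produces the term $\io n^p|\na c|^{2-2\alpha}$, and in \cite{W} this is handled by
estimating $\|\na c\|_{L^\infty(\Om)}$ by a power of $\sup_t\|n\|_{L^p(\Om)}$.
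To reach all $\alpha>\frac12$, that power has to be arbitrarily close to the one suggested by scaling.
Because $\na c$ is affected by the flow, equally precise bounds for $u$ are required first, and
their exponents are then followed through interpolation inequalities for fractional powers of the
Neumann Laplacian. Estimates for the velocity likewise enter the $L^p$ bounds for $n$ in the
related three-dimensional results on density-dependent saturation in \cite{W_sat} and \cite{Le}.

\medskip\noindent
{\bf An estimate independent of the fluid. Main results I.}\quad
We shall obtain the required control of $\na c$ as a dissipation term, already weighted by a power of $n$.
This uses neither the fluid equation nor the direction of the tactic drift. We therefore first consider
\begin{equation}\label{0b}
 \left\{\begin{array}{ll}
 n_t+u\cdot\na n=\Delta n-\na\cdot(nb), & x\in\Om,\ t\in(0,T),\\[1mm]
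 c_t+u\cdot\na c=\Delta c-c+n,\qquad \na\cdot u=0, & x\in\Om,\ t\in(0,T),\\[1mm]
 \frac{\partial n}{\partial\nu}=\frac{\partial c}{\partial\nu}=0,\quad b\cdot\nu=u\cdot\nu=0,
 & x\in\pO,\ t\in(0,T),
 \end{array}\right.
\end{equation}
for $T\in(0,\infty]$ and arbitrary functions
\begin{equation}\label{reg}
 0\le n,c\in C^0(\bom\times[0,T))\cap C^{2,1}(\bom\times(0,T)),
 \qquad u,b\in C^{1,0}(\bom\times(0,T);\R^3).
\end{equation}

\begin{theo}\label{theoA}
Let $\Om\subset\R^3$ be a smoothly bounded domain. There is $\kappa=\kappa(\Om)>0$ such that for
all $m>0$, $K>0$ and $L\ge0$ the following holds with some $C=C(\Om,m,K,L)>0$.
If $T\in(0,\infty]$ and $n,c,u,b$ satisfy (\ref{0b}) and (\ref{reg}), if
\[
 \io n(\cdot,0)\le m\qquad\mbox{and}\qquad
 \|n(\cdot,0)\|_{L^4(\Om)}+\|c(\cdot,0)\|_{L^{12}(\Om)}\le K,
\]
and if
\begin{equation}\label{b}
 |b|^4\le\frac{\kappa}{m^2}|\na c|^2+L\qquad\mbox{in }\Om\times(0,T),
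\end{equation}
then
\begin{equation}\label{A}
 \|n(\cdot,t)\|_{L^4(\Om)}+\|c(\cdot,t)\|_{L^{12}(\Om)}\le C\qquad\mbox{for all }t\in(0,T).
\end{equation}
\end{theo}

The proof consists in differentiating $\io H(n,z)$, where $z=\delta c$ with a small $\delta>0$, and
\begin{equation}\label{H}
 H(n,z):=8n^4+n^{10/3}z^2+z^{12},\qquad n\ge0,\ z\ge0.
\end{equation}
Since $n$ and $z$ are transported by the same incompressible field, $u$ drops out.
The mixed term dissipates $\io n^{10/3}|\na z|^2$, which absorbs the contribution of taxis, and the
two pure powers make $H$ convex. The exponents are suggested by scaling: an aggregate of unit mass and
diameter $\ell$ has $n\sim\ell^{-3}$ and $c\sim\ell^{-1}$, and $H$ is homogeneous in $(n^{1/3},z)$.

The ingredients of this functional have precedents. Weighting a power of $n$ by a convex function
of $c$, in order to gain a weighted integral of $|\na c|^2$, is an idea used by Winkler \cite{W_abs}
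and Tao \cite{Tao}. That convection disappears from such functionals has been exploited in
chemotaxis-fluid systems, for instance in \cite{W_stab} and \cite{BLM}. Those works concern
sensitivities which decay with $c$, or signals which are bounded because they are consumed.
Homogeneous polynomials with coefficients adjusted to make the diffusive quadratic form positive
are familiar from reaction-diffusion systems (\cite{Kouachi}, \cite{FMTY}).
What we add is the observation that the homogeneity in (\ref{H}) lets the conserved mass control
signal production, and that it matches exactly the flux limitation exponent $\frac12$.

\medskip\noindent
{\bf Boundedness in the full system. Main results II.}\quad
Let $\proj$ be the Helmholtz projection of $L^2(\Om;\R^3)$ onto its solenoidal subspace
$L^2_\sigma(\Om)$, and let $A=-\proj\Delta$ be the Stokes operator with domain
$W^{2,2}(\Om;\R^3)\cap W_0^{1,2}(\Om;\R^3)\cap L^2_\sigma(\Om)$.
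Once Theorem \ref{theoA} is known, the equations for $u$, $c$ and $n$ can be treated one after
another as linear problems. This gives the main result of \cite{W} under its original hypotheses.

\begin{theo}[{Winkler \cite[Theorem 1.3]{W}}]\label{theoB}
Let $\Om\subset\R^3$ be a smoothly bounded domain and $\Phi\in W^{2,\infty}(\Om)$, and let
$F\in C^2([0,\infty))$ satisfy (\ref{F}) with $K_F>0$ and $\alpha>\frac12$. Assume that
\begin{equation}\label{init}
 0\le n_0\in C^0(\bom),\qquad 0\le c_0\in W^{1,\infty}(\Om),\qquad
 u_0\in D(A^\vartheta)\ \mbox{ for some }\vartheta\in(\tfrac34,1).
\end{equation}
Then there is exactly one triple
\begin{equation}\label{class}
 \left\{\begin{array}{l}
 n\in C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty)),\\[1mm]
 c\in\bigcap_{q\in(3,\infty)}C^0([0,\infty);W^{1,q}(\Om))\cap C^{2,1}(\bom\times(0,\infty)),\\[1mm]
 u\in\bigcup_{\theta\in(\frac34,1)}C^0([0,\infty);D(A^\theta))\cap C^{2,1}(\bom\times(0,\infty);\R^3)
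 \end{array}\right.
\end{equation}
which, together with some $P\in C^{1,0}(\Om\times(0,\infty))$, solves (\ref{0}) classically.
The components $n$ and $c$ are nonnegative, and there is $C>0$ such that
\begin{equation}\label{bound}
 \|n(\cdot,t)\|_{L^\infty(\Om)}+\|c(\cdot,t)\|_{W^{1,\infty}(\Om)}
 +\|A^\vartheta u(\cdot,t)\|_{L^2(\Om)}\le C\qquad\mbox{for all }t>0.
\end{equation}
\end{theo}

The argument also reaches the endpoint, which is not covered in \cite{W}.

\begin{cor}\label{corC}
Theorem \ref{theoB} remains true for $\alpha=\frac12$ if $K_F^2\io n_0\le\sqrt\kappa$,
with $\kappa=\kappa(\Om)$ from Theorem \ref{theoA}.
\end{cor}

The conditional estimates in \cite[Proposition 1.1 and Theorem 1.2]{W} are neither used nor reproved here.
Section \ref{sec2} takes the place of their derivation and of the $L^p$ estimate built on them.
Section \ref{sec3} contains the routine parts, namely local existence and the passage from $L^4$ to
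$L^\infty$; its last step is the same as in \cite{W}.

\section{A mixed energy functional. Proof of Theorem \ref{theoA}}\label{sec2}

We begin with the pointwise properties of $H$. The first of them is a quantitative form of convexity.

\begin{lem}\label{lem1}
The function $H$ from (\ref{H}) belongs to $C^2([0,\infty)^2)$, and with $w:=\max\{n^{1/3},z\}$ we have
\begin{equation}\label{1.1}
 H_{nz}^2\le\tfrac14H_{nn}H_{zz},\qquad
 n^2H_{nn}\le104\,n^{10/3}w^2\qquad\mbox{and}\qquad
 nH_z\le14\,n^{2/3}w^{12}.
\end{equation}
\end{lem}

\begin{proof}
We compute
\begin{equation}\label{1.2}
 \begin{aligned}
 H_z&=2n^{10/3}z+12z^{11}, &\qquad H_{nn}&=96n^2+\tfrac{70}9n^{4/3}z^2,\\
 H_{nz}&=\tfrac{20}3n^{7/3}z, & H_{zz}&=2n^{10/3}+132z^{10}.
 \end{aligned}
\end{equation}
Since $n\le w^3$ and $z\le w$, this gives the last two inequalities, as well as
$H_{nz}^2\le\frac{400}9n^2w^{10}\le48n^2w^{10}$.
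The first one follows because $H_{nn}\ge96n^2$ and $H_{zz}\ge2w^{10}$.
\end{proof}

These properties lead to a differential inequality in which $u$ does not appear.

\begin{lem}\label{lem2}
Assume (\ref{0b}) and (\ref{reg}), and let $\delta>0$. Put $z:=\delta c$, $w:=\max\{n^{1/3},z\}$ and
\[
 y(t):=\io H(n,z),\qquad D(t):=\|n^2\|_{W^{1,2}(\Om)}^2+\|z^6\|_{W^{1,2}(\Om)}^2 .
\]
Then for all $t\in(0,T)$,
\begin{equation}\label{2.1}
 y'+\frac12D+\frac{\delta^2}2\io n^{10/3}|\na c|^2
 \le79\delta\io n^{2/3}w^{12}+\frac{65}\delta\io n^{10/3}|b|^4+\io n^4 .
\end{equation}
\end{lem}

\begin{proof}
We have $z_t+u\cdot\na z=\Delta z-z+\delta n$. The two convective terms contribute
$-\io u\cdot\na[H(n,z)]=0$ to $y'$, so that an integration by parts yields
\begin{equation}\label{2.2}
 \begin{aligned}
 y'={}&\io\Big\{-H_{nn}|\na n|^2-H_{zz}|\na z|^2-2H_{nz}\na n\cdot\na z
 +nb\cdot\big(H_{nn}\na n+H_{nz}\na z\big)\Big\}\\
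 &+\io(\delta n-z)H_z .
 \end{aligned}
\end{equation}
Write $X:=\sqrt{H_{nn}}\,|\na n|$, $Y:=\sqrt{H_{zz}}\,|\na z|$ and $Z:=\sqrt{H_{nn}}\,n|b|$.
By the first inequality in (\ref{1.1}) and Young's inequality, the expression in braces is at most
\[
 -X^2-Y^2+XY+XZ+\tfrac12YZ\le-\tfrac14(X^2+Y^2)+\tfrac54Z^2 .
\]
From (\ref{1.2}) we read off that
\[
 \tfrac14(X^2+Y^2)\ge6|\na n^2|^2+\tfrac{11}{12}|\na z^6|^2+\tfrac{\delta^2}2n^{10/3}|\na c|^2 .
\]
Next, (\ref{1.1}) together with $2w^2|b|^2\le\delta w^4+\frac1\delta|b|^4$ and $n^{8/3}\le w^8$ shows that
\[
 \tfrac54Z^2\le130\,n^{10/3}w^2|b|^2\le65\delta\,n^{2/3}w^{12}+\tfrac{65}\delta\,n^{10/3}|b|^4 .
\]
Finally, (\ref{1.1}) and (\ref{1.2}) give $(\delta n-z)H_z\le14\delta\,n^{2/3}w^{12}-12z^{12}$.
We insert these three estimates into (\ref{2.2}) and add $\io n^4$ to both sides to obtain (\ref{2.1}).
\end{proof}

It remains to absorb the right-hand side of (\ref{2.1}). Its first term determines $\delta$,
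and its second term determines $\kappa$.

\begin{proof}[Proof of Theorem \ref{theoA}]
Let $C_1=C_1(\Om)>0$ be such that $\|\varphi\|_{L^6(\Om)}^2\le C_1\|\varphi\|_{W^{1,2}(\Om)}^2$
for all $\varphi\in W^{1,2}(\Om)$. We set
\[
 \kappa:=\frac1{130\cdot(320C_1)^3}\qquad\mbox{and}\qquad\delta:=\frac1{320C_1m^{2/3}},
 \qquad\mbox{so that}\qquad\frac{65}\delta\cdot\frac\kappa{m^2}=\frac{\delta^2}2,
\]
and use the notation of Lemma \ref{lem2}. Integrating the first equation in (\ref{0b}) shows that
$\io n\le m$ on $(0,T)$. As $w^{12}\le n^4+z^{12}$, the H\"older inequality thus implies
\begin{equation}\label{3.1}
 \io n^{2/3}w^{12}\le m^{2/3}\|n^4+z^{12}\|_{L^3(\Om)}
 \le m^{2/3}\Big(\|n^2\|_{L^6(\Om)}^2+\|z^6\|_{L^6(\Om)}^2\Big)\le C_1m^{2/3}D .
\end{equation}
By Young's inequality there is $C_2=C_2(\delta,L)>0$ such that
\[
 \frac{65L}\delta n^{10/3}+n^4\le\delta n^{14/3}+C_2\le\delta n^{2/3}w^{12}+C_2 .
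\]
When (\ref{b}) is inserted into (\ref{2.1}), the two integrals containing $|\na c|^2$ cancel.
In view of (\ref{3.1}) and the choice of $\delta$, we are left with
\[
 y'+\frac12D\le80\delta\io n^{2/3}w^{12}+C_2|\Om|\le\frac14D+C_2|\Om| .
\]
Since $H\le10w^{12}\le10(n^4+z^{12})$, we have $y\le10D$, and hence
\[
 y'+\frac1{40}y\le C_2|\Om|\qquad\mbox{on }(0,T).
\]
As $y$ is continuous on $[0,T)$, it follows that $y\le\max\{10(K^4+\delta^{12}K^{12}),\,40C_2|\Om|\}$.
This proves (\ref{A}), because $H(n,z)\ge8n^4+\delta^{12}c^{12}$.
\end{proof}

\section{Global boundedness in (\ref{0}). Proofs of Theorem \ref{theoB} and Corollary \ref{corC}}\label{sec3}

Throughout this section $\Phi\in W^{2,\infty}(\Om)$ and $F\in C^2([0,\infty))$, and the data and
$\vartheta$ are as in (\ref{init}). We abbreviate
\[
 b:=F(|\na c|^2)\na c,\qquad S(t):=e^{t(\Delta-1)}\qquad\mbox{and}\qquad k(t):=t^{-7/8}e^{-t/2},
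\]
where $\Delta$ carries Neumann boundary conditions. The semigroups $S(t)$ and $e^{-tA}$ are contractive
on $L^\infty(\Om)$ and $L^2_\sigma(\Om)$, respectively. We also need the following standard linear
estimates, which hold with some $\Lambda>0$ and $\mu>0$ for all $t>0$:
\begin{align}
 \|S(t)\varphi\|_{W^{1,\infty}(\Om)}&\le\Lambda k(t)\|\varphi\|_{L^4(\Om)},
 &&\varphi\in L^4(\Om),\label{s1}\\
 \|S(t)\varphi\|_{W^{1,\infty}(\Om)}&\le\Lambda\|\varphi\|_{W^{1,\infty}(\Om)},
 &&\varphi\in W^{1,\infty}(\Om),\label{s2}\\
 \|S(t)\na\cdot\varphi\|_{L^\infty(\Om)}&\le\Lambda k(t)\|\varphi\|_{L^4(\Om)},
 &&\varphi\in C^1(\bom;\R^3),\ \varphi\cdot\nu|_{\pO}=0,\label{s3}\\
 \|A^\vartheta e^{-tA}\varphi\|_{L^2(\Om)}&\le\Lambda t^{-\vartheta}e^{-\mu t}\|\varphi\|_{L^2(\Om)},
 &&\varphi\in L^2_\sigma(\Om).\label{s4}
\end{align}
For (\ref{s1}) and (\ref{s3}) see \cite[Lemma 1.3]{W_JDE} and \cite[Lemma 3.3]{FIWY}; by (\ref{s3}),
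the operator $S(t)\na\cdot$ extends to $L^4(\Om;\R^3)$. For $t\ge1$, (\ref{s2}) follows from (\ref{s1}).
For $t\le1$ it follows from $\na e^{t\Delta}\varphi(x)=\io\na_xG(x,x',t)(\varphi(x')-\varphi(x))\,dx'$
and the bound $|\na_xG(x,x',t)|\le Ct^{-2}e^{-|x-x'|^2/(Ct)}$ for the Neumann heat kernel (\cite{EI}).
The spectral theorem gives (\ref{s4}). Finally, $D(A^\theta)\hookrightarrow C^0(\bom;\R^3)$ for
$\theta>\frac34$ (\cite{Giga}, \cite{Henry}).

Local solvability is obtained in the usual way (cf.~\cite[Lemma 2.1]{W_CPDE}) and does not involve (\ref{F}).

\begin{lem}\label{lem3}
There are $\tm\in(0,\infty]$ and a classical solution of (\ref{0}) in $\Om\times(0,\tm)$ for which
$(n,c,u)$ lies in the class (\ref{class}) with $\tm$ as the final time, and is unique in that class.
It satisfies $n\ge0$, $c\ge0$ and
\begin{align}
 n(t)&=S(t)n_0+\int_0^tS(t-s)\big\{n-\na\cdot(nb+nu)\big\}(s)\,ds,\label{d1}\\
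 c(t)&=S(t)c_0+\int_0^tS(t-s)\big\{n-u\cdot\na c\big\}(s)\,ds,\label{d2}\\
 u(t)&=e^{-tA}u_0+\int_0^te^{-(t-s)A}\proj[n(s)\na\Phi]\,ds.\label{d3}
\end{align}
The left-hand side of (\ref{bound}) is bounded on $(0,T)$ for each $T<\tm$, and it is unbounded on
$(0,\tm)$ if $\tm<\infty$.
\end{lem}

\begin{proof}
Let $E:=C^0(\bom)\times C^1(\bom)\times D(A^\vartheta)$. On bounded subsets of $E$, the expressions
$n$, $nb+nu$, $u\cdot\na c$ and $n\na\Phi$ are bounded and Lipschitz continuous with values in $L^4$.
By (\ref{s1})--(\ref{s4}), the right-hand sides of (\ref{d1})--(\ref{d3}) therefore define a map on the
space of bounded continuous functions $(0,T]\to E$. On each ball, its integral part has size and Lipschitz
constant $O(T^{1/8}+T^{1-\vartheta})$. It is thus a contraction of a suitable ball for some $T>0$ which
depends on the initial data only through an upper bound for
$\|n_0\|_{L^\infty(\Om)}+\|c_0\|_{W^{1,\infty}(\Om)}+\|A^\vartheta u_0\|_{L^2(\Om)}$.
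Continuation gives a unique maximal solution of (\ref{d1})--(\ref{d3}), and also the last assertion.

This solution is continuous at $t=0$ in $C^0(\bom)\times W^{1,q}(\Om)\times D(A^\vartheta)$ for all
$q\in(3,\infty)$, because the semigroups are strongly continuous there. For positive times, smoothing
makes $n$, $\na c$ and $u$ H\"older continuous. Linear Schauder theory (\cite{Sol}, \cite{LSU}), applied to
$u$, $c$ and $n$ in this order, then provides $P$ and the stated classical regularity.
Testing by the negative part $n_-$ gives
$\frac d{dt}\io n_-^2\le\frac12\|b\|_{L^\infty(\Om)}^2\io n_-^2$, so that $n\ge0$, and then $c\ge0$
by the maximum principle.

Conversely, any classical solution in the stated class satisfies (\ref{d2}) and (\ref{d3}), with $n$ and
$u\cdot\na c$ bounded in $L^4(\Om)$ near $t=0$. By (\ref{s1}), (\ref{s2}) and (\ref{s4}) it is bounded
in $E$ near $t=0$. Hence it also satisfies (\ref{d1}) and coincides with the solution just constructed.
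\end{proof}

The flux limitation is used only in the next step.

\begin{lem}\label{lem4}
Under the hypotheses of Theorem \ref{theoB}, or those of Corollary \ref{corC}, we have
\begin{equation}\label{4.1}
 \sup_{t\in(0,\tm)}\Big\{\|n(\cdot,t)\|_{L^4(\Om)}+\|c(\cdot,t)\|_{L^4(\Om)}\Big\}<\infty .
\end{equation}
\end{lem}

\begin{proof}
The functions $n,c,u,b$ satisfy (\ref{0b}) and (\ref{reg}) with $T=\tm$, and by (\ref{F}),
\[
 |b|^4\le K_F^4\,(1+|\na c|^2)^{1-2\alpha}\,|\na c|^2 .
\]
If $\alpha>\frac12$, we take $m:=1+\io n_0$. Since $(1+\xi)^{1-2\alpha}\to0$ as $\xi\to\infty$,
(\ref{b}) holds with some $L\ge0$. If $\alpha=\frac12$, then (\ref{b}) holds with
$m:=\sqrt\kappa/K_F^2\ge\io n_0$ and $L:=0$. In both cases Theorem \ref{theoA} gives (\ref{4.1}).
\end{proof}

Given (\ref{4.1}), each of the remaining estimates is linear.

\begin{lem}\label{lem5}
If (\ref{4.1}) holds, then the left-hand side of (\ref{bound}) is bounded on $(0,\tm)$.
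\end{lem}

\begin{proof}
By (\ref{d3}) and (\ref{s4}),
\[
 \|A^\vartheta u(t)\|_{L^2(\Om)}\le\|A^\vartheta u_0\|_{L^2(\Om)}
 +\Lambda\|\na\Phi\|_{L^\infty(\Om)}\sup_{s\in(0,\tm)}\|n(s)\|_{L^2(\Om)}
 \int_0^\infty\sigma^{-\vartheta}e^{-\mu\sigma}d\sigma
\]
for all $t\in(0,\tm)$. The right-hand side is finite, and in particular $u$ is bounded in $\Om\times(0,\tm)$.

Next, for $T\in(0,\tm)$ let $M(T):=\sup_{t\in(0,T)}\|c(t)\|_{W^{1,\infty}(\Om)}$, which is finite by
Lemma \ref{lem3}. For $\lambda>0$ we write the second equation in (\ref{0}) as
\[
 c_t=(\Delta-1-\lambda)c+g,\qquad g:=\lambda c+n-u\cdot\na c .
\]
By (\ref{4.1}) and the bound for $u$, we have $\|g(t)\|_{L^4(\Om)}\le C_1(\lambda+1+M(T))$ on $(0,T)$,
with $C_1>0$ independent of $\lambda$ and $T$. Duhamel's formula, (\ref{s1}) and (\ref{s2}) now give
\[
 M(T)\le\Lambda\|c_0\|_{W^{1,\infty}(\Om)}
 +\big(\lambda+1+M(T)\big)\cdot C_1\Lambda\int_0^\infty k(\sigma)e^{-\lambda\sigma}d\sigma .
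\]
As $k$ is integrable, we can fix $\lambda$ so large that
$C_1\Lambda\int_0^\infty k(\sigma)e^{-\lambda\sigma}d\sigma\le\frac12$. Then
$M(T)\le2\Lambda\|c_0\|_{W^{1,\infty}(\Om)}+\lambda+1$ for all $T\in(0,\tm)$.

Consequently $b+u$ is bounded, so that $\|n\|_{L^4(\Om)}+\|nb+nu\|_{L^4(\Om)}\le C_2$ on $(0,\tm)$ with
some $C_2>0$. From (\ref{d1}), (\ref{s1}) and (\ref{s3}) we conclude that
\[
 \|n(t)\|_{L^\infty(\Om)}\le\|n_0\|_{L^\infty(\Om)}+C_2\Lambda\int_0^\infty k(\sigma)\,d\sigma
 \qquad\mbox{for all }t\in(0,\tm).\qedhere
\]
\end{proof}

Both results on (\ref{0}) now follow.

\begin{proof}[Proof of Theorem \ref{theoB} and Corollary \ref{corC}]
By Lemmas \ref{lem4} and \ref{lem5}, the solution from Lemma \ref{lem3} satisfies the inequality in
(\ref{bound}) on $(0,\tm)$. Lemma \ref{lem3} therefore shows that $\tm=\infty$, and it also supplies
regularity, nonnegativity and uniqueness.
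\end{proof}

\end{document}
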